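\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cO{\mathcal{O}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cA{\mathcal{A}}
\newcommand\cT{\mathcal{T}}
\newcommand\bu{\mathbf{u}}
\newcommand\be{\mathbf{e}}
\newcommand\bff{\mathbf{f}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[All quadratic formulas for contiguous series]{All quadratic formulas for contiguous basic hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Ishikawa, Tagawa and Zeng found a three-term quadratic formula for contiguous basic hypergeometric series. We extend it to any number of terms. We then determine all quadratic formulas over $\C(z)$ among the series contiguous to a given ${}_r\phi_s$ with arbitrary nonzero complex parameters. Modulo the formulas that come from skew-symmetric matrices, they form a finite-dimensional space, for which we give the exact dimension and an explicit basis. Unless the series is balanced up to a power of $q$, the polynomial identities of every degree follow from the linear ones.
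\end{abstract}

\maketitle

\section{Introduction}
Fix a complex number $q$ with $0<|q|<1$. As in \cite{GR}, put $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$ and $(a_1,\dots,a_r;q)_k=\prod_i(a_i;q)_k$, and let
\begin{equation}\label{phi}
{}_r\phi_s\left[\begin{matrix}a_1,\dots,a_r\\ b_1,\dots,b_s\end{matrix};q,z\right]
=\sum_{k\ge0}\frac{(a_1,\dots,a_r;q)_k}{(q,b_1,\dots,b_s;q)_k}
\Bigl((-1)^kq^{\binom k2}\Bigr)^{1+s-r}z^k .
\end{equation}
All series are formal in $z$. For $\bu=(u_1,\dots,u_N)$, $\be\in\C^r$ and $\bff\in\C^s$ we abbreviate
\[
W(\kappa;\bu;\be;\bff;z)={}_{r+N+1}\phi_{s+N}
\left[\begin{matrix}\kappa,u_1,\dots,u_N,\be\\ \kappa q/u_1,\dots,\kappa q/u_N,\bff\end{matrix};q,z\right].
\]

Guo, Ishikawa, Tagawa and Zeng \cite[Theorem~1.1]{GITZ} proved a relation between three products of ${}_{r+4}\phi_{s+3}$ series. They deduced from it a quadratic relation for Askey--Wilson polynomials and several determinant and Pfaffian evaluations. Their theorem is one member of the following family.

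\begin{theorem}\label{thmN}
Let $N\ge2$ and $0\le p\le N-2$. Let $\bu_i'$ be obtained from $\bu$ by multiplying every entry except $u_i$ by $q$, and $\bu_i''$ by multiplying only $u_i$ by $q$. Then, whenever no denominator vanishes,
\begin{multline}\label{Nterm}
\sum_{i=1}^N\frac{(qu_i,q\kappa/u_i;q)_p}{\prod_{j\ne i}(u_i-u_j)(1-\kappa/(u_iu_j))}\,
W(\kappa;\bu_i';\be;\bff;z)\\
\times W\bigl(\kappa q^{2p};q^p\bu_i'';q^p\be;q^p\bff;q^{N-2+p(s-r-1)}z\bigr)=0 .
\end{multline}
\end{theorem}

The formula of \cite{GITZ} is the case $N=3$, $p=1$, $\kappa=bc/q^2$, $\bu=(bc/(aq),c/q,d/q)$.

Our main result describes \emph{every} quadratic formula among contiguous series, whatever the number of terms and the size of the shifts. To state it, let $K=\C(z)$, and write $u\equiv v$ if $u,v\in\C^*$ and $u/v\in q^{\Z}$. The ratio of consecutive coefficients in \eqref{phi} is $\rho(q^k)$, where
\[
\rho(y)=(-y)^{1+s-r}\frac{(1-a_1y)\cdots(1-a_ry)}{(1-qy)(1-b_1y)\cdots(1-b_sy)} .
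\]
In what follows $\rho$ may be any rational function such that
\begin{equation}\label{hyp}
\rho(0)\in\C^*\quad\text{or}\quad\rho(\infty)\in\C^* .
\end{equation}
This holds for every series \eqref{phi} with nonzero parameters, and for every ${}_{s+1}\phi_s$.

Choose nonzero numbers $t_k$ with $t_{k+1}=\rho(q^k)t_k$ for large $k$. Let $\cN$ be the set of series in $\C((z))$ whose $k$th coefficient equals $R(q^k)t_k$ for all large $k$, for some $R\in\C(y)$. We call $R$ the \emph{symbol} of the series. The set $\cN$ contains $1$, and it contains every series obtained from \eqref{phi} by multiplying the parameters and $z$ by integer powers of $q$. Let $\cM$ be the $K$-span of $\cN$. The quadratic formulas that do not follow from linear relations are measured by
\[
\cJ=\ker\bigl(\Sym^2_K\cM\longrightarrow\C((z))\bigr).
\]
We write $F\cdot G$ for the product in the symmetric algebra and $FG$ for the product of series.

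Call $\rho$ \emph{weakly balanced} if $\rho(0)\equiv\rho(\infty)$. For nonzero parameters this means $r=s+1$ and $a_1\cdots a_r\equiv b_1\cdots b_s$. For $u\in\C^*$ put
\[
\nu(u)=\sum_{k\in\Z}\ord_{q^k/u}\rho .
\]
For \eqref{phi}, this is the number of $a_1,\dots,a_r$ that are $\equiv u$, minus the number of $q,b_1,\dots,b_s$ that are $\equiv u$. If $\rho$ is weakly balanced, let $\Lambda$ be a set of representatives modulo $q^\Z$ of the $\lambda\in\C^*$ such that
\begin{equation}\label{Lambda}
\nu(\lambda/u)=\nu(u)\ \text{ for all }u,\qquad
\nu\text{ is odd at each of }\pm\sqrt\lambda,\ \pm\sqrt{\lambda q}.
\end{equation}
Otherwise let $\Lambda=\emptyset$. The set $\Lambda$ is finite and can be read off from the parameters.

\begin{theorem}\label{thmMain}
We have $\dim_K\cJ=|\Lambda|$. More precisely, for $\lambda\in\Lambda$ the equation
\begin{equation}\label{w}
w(qx)\,\rho(x)=w(x)\,\rho\bigl(1/(\lambda qx)\bigr)
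\end{equation}
has a nonzero rational solution $w$. Write
\begin{equation}\label{kernel}
w(x)\,\frac{\rho(1/(\lambda x))^{-1}-\rho(y/q)^{-1}}{1-\lambda xy/q}=\sum_iR_i(x)S_i(y)
\end{equation}
as a finite sum, and let $F_i,G_i\in\cN$ have symbols $R_i,S_i$. Then $H=\sum_iF_iG_i$ belongs to $\cN$, and the relations $\sum_iF_i\cdot G_i-H\cdot1$, one for each $\lambda\in\Lambda$, form a basis of $\cJ$.
\end{theorem}

After absorbing the coefficients, any quadratic formula reads $\sum_{i=1}^NF_iG_i=0$ with $F_i,G_i\in\cM$. Call it \emph{skew} if, after interchanging $F_i$ and $G_i$ for some indices $i$, we have $G_i=\sum_jm_{ij}F_j$ for a skew-symmetric matrix $(m_{ij})$ over $K$. We shall prove \eqref{Nterm} by exhibiting such a matrix.

\begin{cor}\label{corSkew}
All quadratic formulas in $\cM$ are skew if and only if $\Lambda=\emptyset$.
\end{cor}

Outside the weakly balanced case the method handles all degrees.

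\begin{theorem}\label{thmAll}
Suppose that $\rho$ is not weakly balanced, and let $F_1,\dots,F_m\in\cM$. If $1,F_1,\dots,F_m$ are linearly independent over $K$, then $F_1,\dots,F_m$ are algebraically independent over $K$.
\end{theorem}

The antisymmetry behind Theorem~\ref{thmN} is already the key step in \cite{GITZ}. Rains \cite{Rains} derived bilinear recurrences of a similar nature from Pl\"ucker relations. Ishikawa and Tagawa \cite{IT} report a quadratic formula connected with Wilson's Gram determinants, which we have not compared with \eqref{Nterm}. The duality relations of \cite{BJ,KKK,KZ} are of another kind, since they mix several contiguity classes.

The work closest to Theorems~\ref{thmMain} and~\ref{thmAll} is that of Roques \cite{Ro08,Ro11,Ro12}, a $q$-analogue of the theory of Beukers and Heckman \cite{BH}. He showed that for many $q$-hypergeometric equations of order $n$, the derived subgroup of the identity component of the Galois group is $\mathrm{SL}_n$, $\mathrm{Sp}_n$ or $\mathrm{SO}_n$. In these cases $n$ consecutive shifts $F(q^jz)$ of a series solution ($n-1$ for $\mathrm{SO}_n$) are algebraically independent, and even differentially so \cite{DHR}. The idea of using the singular points in $\C^*$ in place of local monodromy also goes back to \cite{Ro11}. Our theorems concern the whole space $\cM$ and need no irreducibility, genericity or reality assumption. Their proofs use no Galois theory.

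Section~2 contains the proof of Theorem~\ref{thmN}. In Section~3 we study relations of least degree and obtain Theorem~\ref{thmAll}. Section~4 proves Theorem~\ref{thmMain} and Corollary~\ref{corSkew}. In Section~5 we write out a family of formulas that are not skew and relate it to Jackson's $q$-analogue of Clausen's formula.

\section{Proof of Theorem \ref{thmN}}
The coefficient of each power of $z$ in \eqref{Nterm} is rational in the parameters, so we may take them generic. Put $X_k=q^{-k}+\kappa q^k$ and $U_i=u_i+\kappa/u_i$. Then
\[
X_k-U_i=q^{-k}(1-u_iq^k)(1-\kappa q^k/u_i),\qquad
U_i-U_j=(u_i-u_j)\bigl(1-\kappa/(u_iu_j)\bigr).
\]
Write $W(\kappa;\bu;\be;\bff;q^{N-1}z)=\sum_kc_kz^k$. For a polynomial $f(X)$ let
\[
\langle f\rangle=\sum_{k\ge0}f(X_k)c_kz^k .
\]
Denote by $W_i'$ and $W_i''$ the two series in the $i$th term of \eqref{Nterm}.

Replacing $u_j$ by $qu_j$ multiplies the $k$th coefficient of $W$ by $q^k(X_k-U_j)/(X_0-U_j)$. Hence the Lagrange polynomials $\ell_i(X)=\prod_{j\ne i}(X-U_j)/(U_i-U_j)$ satisfy
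\begin{equation}\label{first}
\langle\ell_i\rangle=W_i'\prod_{j\ne i}\frac{X_0-U_j}{U_i-U_j}.
\end{equation}
Next let $g(X)=\prod_{l=0}^{p-1}(X-X_l)$. We have $g(X_k)=0$ for $k<p$. Since $X_k-X_l=q^{-k}(1-q^{k-l})(1-\kappa q^{k+l})$, for $k\ge p$ we have
\[
\frac{(\kappa;q)_k}{(q;q)_k}\,g(X_k)=q^{-pk}(\kappa;q)_{2p}\frac{(\kappa q^{2p};q)_{k-p}}{(q;q)_{k-p}} .
\]
Shifting the summation index by $p$ therefore gives
\begin{equation}\label{second}
\langle(X-U_i)g(X)\rangle=c_p\,g(X_p)\,z^p\,(X_p-U_i)\,W_i''.
\end{equation}

The polynomial $h(Y,X)=(X-Y)g(X)g(Y)$ is antisymmetric and has degree $p+1\le N-1$ in $X$. By Lagrange interpolation,
\[
\sum_i\langle\ell_i\rangle\,\langle h(U_i,X)\rangle
=\sum_{i,j}h(U_i,U_j)\langle\ell_i\rangle\langle\ell_j\rangle=0 .
\]
Insert \eqref{first} and \eqref{second} on the left, and use
\[
g(U_i)\,\frac{X_p-U_i}{X_0-U_i}=(-1)^pq^{-p(p+1)/2}(qu_i,q\kappa/u_i;q)_p .
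\]
Cancelling the factors that do not depend on $i$ leaves \eqref{Nterm}. \qed

\begin{remark}
The range of $p$ is sharp: for $p=N-1$ the left side of \eqref{Nterm} has constant term $(-1)^pq^{p(p+1)/2}$.

To recover \cite[Theorem~1.1]{GITZ}, specialize as in Section~1 and multiply by $adq(U_1-U_2)(U_2-U_3)(U_3-U_1)$. The coefficients for $i=3,2,1$ become
\begin{gather*}
(a-b)(a-c)(bc-d)(1-d),\qquad -(a-d)(1-b)(1-c)(bc-ad),\\
(1-a)(b-d)(c-d)(a-bc).
\end{gather*}
\end{remark}

\section{Proof of Theorem \ref{thmAll}}
The idea is to move a relation of least degree across a singular point of the $q$-difference equation. If it acquired a pole, the leading polar coefficient would have a linear factor, and minimality forbids this. In this section $\rho$ may be weakly balanced, except in the final proof.

Let $\sigma F(z)=F(qz)$ and $\cO=\C[z,z^{-1}]$. We call a set $S$ \emph{stable} if $\sigma S=S$. A nonzero stable ideal of $\cO$ equals $\cO$, because its zero set in $\C^*$ is finite and invariant under multiplication by $q$. Taking symbols identifies $\cN/\cO$ with $\C(y)$. If $[R]$ denotes the class with symbol $R$, then
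\begin{equation}\label{action}
\sigma[R]=[yR],\qquad z[R]=[\tau R],\qquad\text{where }\ \tau R(y)=\frac{R(y/q)}{\rho(y/q)} .
\end{equation}

By a \emph{difference module} we mean a stable finite-dimensional $K$-subspace of $\cM$. A \emph{lattice} in a $K$-space is a finitely generated $\cO$-submodule that spans it. For $\xi\in\C\cup\{\infty\}$, let $\cO_\xi$ be the ring of rational functions regular at $\xi$. We define $\cO_\xi$-lattices in the same way. For a lattice $L$ and $\xi\in\C^*$ we put $L_\xi=\cO_\xi L$.

\begin{lemma}\label{lemLat}
Every finite subset of $\cM$ lies in a difference module. Every difference module $M$ has a lattice $L$ such that
\begin{enumerate}
\item[(i)] $(L+\sigma L)/L$ is zero or isomorphic to $\cO/(z-\xi)$ with $\xi\equiv1/\rho(\infty)$;
\item[(ii)] $(L+\sigma^{-1}L)/L$ is zero or isomorphic to $\cO/(z-\xi)$ with $\xi\equiv1/\rho(0)$.
\end{enumerate}
If $\rho$ is weakly balanced, $M$ also has a stable $\cO_0$-lattice $\Gamma_0$ and a stable $\cO_\infty$-lattice $\Gamma_\infty$.
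\end{lemma}

\begin{proof}
Write $\rho(y)=A(y)/B(qy)$ with $A=\sum_{j=0}^nA_jy^j$ and $B=\sum_{j=0}^nB_jy^j$, where $(A_0,B_0)\ne(0,0)\ne(A_n,B_n)$. Then $\tau A=B$ and $\tau(A/y)=qB/y$, that is,
\begin{equation}\label{ends}
\begin{aligned}
(B_n-zA_n)[y^n]&=z[A-A_ny^n]-[B-B_ny^n],\\
(qB_0-zA_0)[1/y]&=z[(A-A_0)/y]-q[(B-B_0)/y].
\end{aligned}
\end{equation}
For a nonconstant polynomial $T$ with $T(0)\neq0$, let
\[
V=\{P/T:P\in\C[y],\ \deg P<n+\deg T\}.
\]
Then $yV\subset V+\C y^n$ and $y^{-1}V\subset V+\C y^{-1}$, and the symbols on the right of \eqref{ends} lie in $V$. Take $F_1,\dots,F_m\in\cN$ whose symbols form a basis of $V$, and let $L_T$ be the $\cO$-span of $1,F_1,\dots,F_m$.

For $L=L_T$, the quotients in (i) and (ii) are cyclic, and they are annihilated by $B_n-zA_n$ and $qB_0-zA_0$ respectively. This proves (i) and (ii) for $L_T$, and shows that $M_T=KL_T$ is stable. Since $1/T\in V$, the space $M_T$ contains every series with symbol in $T^{-1}\C[y,y^{-1}]$. So every finite subset of $\cM$ lies in some $M_T$.

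If $\rho$ is weakly balanced, then $A_0B_0A_nB_n\ne0$. By \eqref{ends} we have $\sigma^{\pm1}F_i=\sum_jc^\pm_{ij}F_j+c_i^\pm$ with $c_{ij}^\pm\in\cO_0\cap\cO_\infty$ and $c_i^\pm\in K$. For large $k$, the $\cO_0$-span of $z^{-k},F_1,\dots,F_m$ and the $\cO_\infty$-span of $z^k,F_1,\dots,F_m$ are therefore stable.

For an arbitrary $M$, choose $M_T\supset M$ and intersect these lattices with $M$. The quotients in (i) and (ii) embed in those for $L_T$.
\end{proof}

\begin{lemma}\label{lemStable}
A stable finitely generated $\cO$-submodule $L$ of $\cM$ is contained in $\cO$.
\end{lemma}

\begin{proof}
The ideal $\{g\in\cO:gL\subset\cN\}$ is nonzero and stable, so $L\subset\cN$. Let $F\in L$ have symbol $R$. As $L$ is Noetherian, $\sigma^mF=\sum_{0\le j<m}p_j\sigma^jF$ for some $m$ and some $p_j\in\cO$. Thus
\[
y^mR=\sum_{0\le j<m}p_j(\tau)(y^jR).
\]
If $\rho(\infty)\in\C^*$, then $\tau^{\pm1}$ preserves the order at $\infty$, and comparing orders gives $R=0$. Otherwise $\rho(0)\in\C^*$ by \eqref{hyp}, and we argue in the same way with $\sigma^{-1}$ and the order at $0$.
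\end{proof}

Now let $M$ be a difference module for which $\Sym^dM\to\C((z))$ has a nonzero kernel $J$, with $d\ge2$ as small as possible. The space $J$ is stable. Fix $L$ as in Lemma~\ref{lemLat}. For $\xi\in\C^*$ and an $\cO_\xi$-lattice $\Gamma$ in $M$, put $J(\Gamma)=J\cap\Sym^d\Gamma$. Let $\overline J(\Gamma)$ be its image in the space of complex forms $\Sym^d(\Gamma/(z-\xi)\Gamma)$.

\begin{lemma}\label{lemFactor}
For all but finitely many $\xi\in\C^*$, no nonzero form in $\overline J(L_\xi)$ has a linear factor.
\end{lemma}

\begin{proof}
Let $K'$ be the algebraic closure of $K$ in the field $K(M)\subset\C((z))$. It is stable and finite over $K$. Its branch locus is a finite set invariant under $z\mapsto qz$, and so lies in $\{0,\infty\}$. Hence $K'=\C(z^{1/m})$, and $K'\subset\C((z))$ forces $m=1$. It follows that $\overline K\otimes_KK(M)$ is a field, where $\overline K$ is an algebraic closure of $K$.

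Let $P_1,\dots,P_l$ be an $\cO$-basis of $J\cap\Sym^dL$. The forms with a linear factor make up a closed cone. By elimination theory, the existence of $(c_i)\neq0$ with $\sum c_iP_i$ in this cone is expressed by the vanishing of finitely many elements of $\cO$. If these vanish at infinitely many $\xi$, they are zero. Then some nonzero element of $\overline K\otimes J$ is a product of forms of degrees $1$ and $d-1$. One of the two factors maps to zero in the field $\overline K\otimes_KK(M)$. Expanding it in a $K$-basis of $\overline K$ gives a nonzero relation over $K$ of degree less than $d$, a contradiction.
\end{proof}

Fix $\xi\in\C^*$ and consider the sequence $(\sigma^kL)_\xi=\sigma^k(L_{q^k\xi})$, $k\in\Z$. By Lemma~\ref{lemLat}(i), the inclusion $(\sigma^{k+1}L)_\xi\subset(\sigma^kL)_\xi$ fails for at most one $k$. It then fails by one dimension, and $\xi\equiv1/\rho(\infty)$. By (ii) the same holds for the reverse inclusion, with $\xi\equiv1/\rho(0)$. So the sequence has constant values $L_\xi^+$ for $k\gg0$ and $L_\xi^-$ for $k\ll0$, and
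\begin{equation}\label{colength}
\dim_\C(L_\xi^++L_\xi^-)/L_\xi^+\le1,\qquad \dim_\C(L_\xi^++L_\xi^-)/L_\xi^-\le1 .
\end{equation}
Moreover, $\sigma^k$ induces a linear change of variables giving
\begin{equation}\label{transport}
\overline J(L_\xi^\pm)\cong\overline J(L_{q^k\xi})\qquad(\pm k\gg0).
\end{equation}

\begin{lemma}\label{lemKey}
For every $\xi\in\C^*$ we have $J(L_\xi^+)=J(L_\xi^-)$.
\end{lemma}

\begin{proof}
Put $\pi=z-\xi$. By the elementary divisor theorem, $L_\xi^+$ has a basis $(e_i)$ such that $(\pi^{m_i}e_i)$ is a basis of $L_\xi^-$. By \eqref{colength} we may assume that $m_i\ge0$ for $i\ge2$.

Write $P\in J(L_\xi^-)$ as a form in the $e_i$. The monomials not involving $e_1$ have coefficients in $\cO_\xi$. Suppose that some coefficient has a pole at $\xi$, and let $j\geq1$ be the largest order of such a pole. Then $\pi^jP$ reduces to a nonzero form in $\overline J(L_\xi^+)$ that is divisible by $e_1$. This contradicts \eqref{transport} and Lemma~\ref{lemFactor}. Hence $P\in J(L_\xi^+)$. The other inclusion is proved in the same way.
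\end{proof}

For a linear functional $\varphi$ on a vector space, let $\partial_\varphi$ be the derivation of the symmetric algebra that extends $\varphi$.

\begin{proof}[Proof of Theorem \ref{thmAll}]
An algebraic dependence, made homogeneous by means of $1\in\cM$, gives $M$, $d$ and $J\ne0$ as above. Let $M_0$ be the common kernel of the functionals $\varphi$ on $M$ with $\partial_\varphi J=0$. Then $M_0$ is stable and $J\subset\Sym^dM_0$. Replacing $M$ by $M_0$, we may assume that $\partial_\varphi J\ne0$ for all $\varphi\neq0$. This is a rank condition, so it also holds for $\overline J(L_\xi)$ for all but finitely many $\xi$. By \eqref{transport} it holds for every $\overline J(L_\xi^\pm)$.

Since $\rho$ is not weakly balanced, each sequence $(\sigma^kL)_\xi$ is monotone. Suppose that one of them is not constant. Then its two limits are lattices $\Gamma'\subsetneq\Gamma$, and $J(\Gamma)\subset\Sym^d\Gamma'$ by Lemma~\ref{lemKey}. By Nakayama's lemma, some functional $\varphi\ne0$ on $\Gamma/(z-\xi)\Gamma$ vanishes on the image of $\Gamma'$. Then $\partial_\varphi\overline J(\Gamma)=0$, a contradiction.

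Thus $\sigma L=L$. Lemma~\ref{lemStable} gives $M\subset K$, and so $J=0$, again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thmMain}}
If $\rho$ is not weakly balanced, then $\cJ=0$ by Theorem~\ref{thmAll}. We therefore assume that $\rho$ is weakly balanced. Call a vector \emph{$\sigma$-finite} if it lies in a stable space of finite dimension over $\C$.

\begin{lemma}\label{lemFinite}
The space $\cJ$ is spanned over $K$ by $\sigma$-finite elements, and it maps injectively to $\Sym^2(\cM/K)$.
\end{lemma}

\begin{proof}
The kernel of $\Sym^2\cM\to\Sym^2(\cM/K)$ consists of the products $F\cdot1$. Such a product lies in $\cJ$ only if $F=0$. This proves the second assertion.

For the first, take a difference module $M$ with $J=\cJ\cap\Sym^2M\neq0$, and apply Section~3 with $d=2$. Put $\widetilde J=\bigcap_{\xi\in\C^*}J(L_\xi^+)$. This is stable, because $\sigma L^+_{q\xi}=L^+_\xi$.

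If $L_\xi$ differs from both $L_\xi^+$ and $L_\xi^-$, then the sequence $(\sigma^kL)_\xi$ changes on both sides of $k=0$. So $\xi$ lies between the two points of Lemma~\ref{lemLat} on their common $q^\Z$-orbit, which happens for only finitely many $\xi$. For all other $\xi$, Lemma~\ref{lemKey} gives $J(L_\xi^+)=J(L_\xi)$. Hence $\widetilde J$ is a lattice in $J$. It is the union of the stable spaces
\[
\{P\in\widetilde J:\ z^mP\in\Sym^2\Gamma_0,\ z^{-m}P\in\Sym^2\Gamma_\infty\},\qquad m\ge0.
\]
In a basis of $\widetilde J$, the elements of such a space have as coordinates Laurent polynomials with poles of bounded order at $0$ and $\infty$. So each of these spaces has finite dimension over $\C$.
\end{proof}

We shall use the following fact, which is seen by factoring. A rational function $g$ with $g(0)\in\C^*$ has the form $g(0)R(qy)/R(y)$ if and only if its orders sum to zero along every $q^\Z$-orbit in $\C^*$.

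\begin{lemma}\label{lemZero}
If $\nu=0$, then $\cJ=0$.
\end{lemma}

\begin{proof}
Here $\rho(y)=\rho(0)R(qy)/R(y)$. Replacing $\rho$ by $\rho(0)$ does not change $\cN$, so we may take $n=0$ in \eqref{ends}. The series with symbols $1$ and $1/y$ then lie in $K$. Hence the image of $L_T$ in $M_T/K$ is a stable lattice. Its dual lattice $L^*$ consists of functionals on $M_T$ that vanish on $K$, and it is stable under $\varphi\mapsto\sigma\varphi\sigma^{-1}$.

Suppose that $\cJ\ne0$. By Lemma~\ref{lemFinite} it contains an eigenvector $P$ of $\sigma$, and $P\in\Sym^2M_T$ for some $T$. The $\cO$-module $\{\partial_\varphi P:\varphi\in L^*\}$ is finitely generated and stable, so it lies in $\cO$ by Lemma~\ref{lemStable}. Therefore $P$ maps to zero in $\Sym^2(\cM/K)$, contrary to Lemma~\ref{lemFinite}.
\end{proof}

As $\nu=0$ implies $\Lambda=\emptyset$, we may now assume that $\nu\ne0$. Then $\tau$ has no eigenvector in $\C(y)$, so $\cN/\cO$ is a torsion-free $\cO$-module. Since $\cO$ is a principal ideal domain,
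\[
\cT=(\cN/\cO)\otimes_\cO(\cN/\cO)
\]
is torsion-free as well, and it embeds in $(\cM/K)\otimes_K(\cM/K)$. Every $\sigma$-finite element $P$ of the latter space lies in $\cT$. Indeed, the ideal of all $g\in\cO$ with $g\sigma^jP\in\cT$ for every $j\in\Z$ is nonzero and stable. We identify $\Sym^2(\cM/K)$ with the symmetric tensors.

Let $\cA=\C(x)\otimes_\C\C(y)$ be the ring of finite sums $\sum R_i(x)S_i(y)$. By \eqref{action}, $\cT=\cA/\Delta\cA$, where
\[
\Delta U=(\tau\otimes1-1\otimes\tau)U=\frac{U(x/q,y)}{\rho(x/q)}-\frac{U(x,y/q)}{\rho(y/q)},
\]
and $\sigma$ acts as multiplication by $xy$. The map $\Delta$ is injective. For if $\Delta U=0$ and $U=\sum R_i\otimes S_i\ne0$ has the least possible number of terms, then $\tau$ preserves the $\C$-span of the $R_i$ and so has an eigenvector.

\begin{lemma}\label{lemEigen}
For $\lambda\in\C^*$, let $\cT_\lambda$ be the kernel of $1-\lambda\sigma/q$ on $\cT$.
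\begin{enumerate}
\item[(i)] Sending $w$ to the class of \eqref{kernel} is an isomorphism from the space of rational solutions of \eqref{w} onto $\cT_\lambda$. This space has dimension $1$ if $\nu(\lambda/u)=\nu(u)$ for all $u$, and dimension $0$ otherwise.
\item[(ii)] $\cT_\lambda$ contains a nonzero symmetric tensor if and only if \eqref{Lambda} holds.
\item[(iii)] The kernel of $(1-\lambda\sigma/q)^2$ on $\cT$ equals $\cT_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=1-\lambda xy/q$. Every $U\in\cA$ can be written uniquely as
\[
U=w(x)+(1-\lambda xy)U_1,\qquad U_1\in\cA,
\]
namely with $w(x)=U(x,1/(\lambda x))$. Then
\begin{equation}\label{split}
\Delta U=\Delta w+\ell\,\Delta U_1 .
\end{equation}

(i) Setting $y=q/(\lambda x)$ shows that $\ell$ divides $\Delta w$ exactly when \eqref{w} holds. In that case $\ell^{-1}\Delta w$ is the function \eqref{kernel}. The class of $Q\in\cA$ lies in $\cT_\lambda$ if and only if $\ell Q=\Delta U$ for some $U$. So \eqref{split} shows that our map is onto $\cT_\lambda$. If $\ell^{-1}\Delta w=\Delta U_1$, then $w=(1-\lambda xy)U_1$ by the injectivity of $\Delta$, whence $w=0$.

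The quotient of two nonzero solutions of \eqref{w} is invariant under $x\mapsto qx$, hence constant. The orders of $g(x)=\rho(1/(\lambda qx))/\rho(x)$ along the orbit of $1/u$ sum to $\nu(\lambda/u)-\nu(u)$. These sums must vanish if a nonzero solution exists. Conversely, if they vanish, then $g(x)=g(0)R(qx)/R(x)$. Here $g(0)=\rho(\infty)/\rho(0)=q^j$ for some $j\in\Z$, and $w=x^jR$ is a solution.

(ii) Let $w\ne0$ solve \eqref{w}. Then so does $w^*(x)=w(1/(\lambda x))$, and hence $w^*=\varepsilon w$ with $\varepsilon=\pm1$. Interchanging $x$ and $y$ turns $\ell^{-1}\Delta(w(x))$ into $-\ell^{-1}\Delta(w(y))$, which corresponds to $-w^*$ by \eqref{split}. Thus $\cT_\lambda$ consists of symmetric tensors exactly when $\varepsilon=-1$.

Let $x_0=1/\sqrt\lambda$, for either choice of the root. The involution $x\mapsto1/(\lambda x)$ fixes $x_0$ and has derivative $-1$ there, so $\varepsilon=(-1)^{\ord_{x_0}w}$. Taking orders in \eqref{w} at $x=q^kx_0$ and summing over $k\ge0$ gives
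\[
\ord_{x_0}w=\sum_{k\ge0}\ord_{q^kx_0}\rho-\sum_{k<0}\ord_{q^kx_0}\rho .
\]
Therefore $\varepsilon=(-1)^{\nu(\sqrt\lambda)}=(-1)^{\nu(-\sqrt\lambda)}$. Finally, $\cT_{\lambda q}=z^{-1}\cT_\lambda$ has the same symmetry as $\cT_\lambda$, so also $\varepsilon=(-1)^{\nu(\pm\sqrt{\lambda q})}$.

(iii) Let $\ell^2Q=\Delta U$. If $w=0$, then $\ell Q=\Delta U_1$ by \eqref{split}, as required. Suppose that $w\ne0$. The functions $U(x,y)/\rho(x)$ and $U(qx,y/q)/\rho(y/q)$ agree modulo $(1-\lambda xy)^2$, so their logarithmic derivatives in $y$ agree on the curve $\lambda xy=1$. Let $\delta(x)\in\C(x)$ be the restriction of $y\,\partial_yU/U$ to this curve. Then
\[
\bigl(\delta(x)-\delta(qx)\bigr)\frac{dx}x=d\log\rho\bigl(1/(\lambda qx)\bigr).
\]
The residues of the left side sum to zero along every $q^\Z$-orbit in $\C^*$. On the right these sums are the values of $\nu$. This contradicts $\nu\ne0$.
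\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
For $\lambda\in\Lambda$ let $P_\lambda\in\cT$ be the class of \eqref{kernel}. By Lemma~\ref{lemEigen} it is nonzero and symmetric, and every symmetric $\sigma$-finite tensor is a $\C$-linear combination of the tensors $z^jP_\lambda$. By Lemma~\ref{lemFinite}, $\cJ$ therefore embeds in the $K$-span of the $P_\lambda$.

The $P_\lambda$ are linearly independent over $K$. Otherwise take a shortest dependence $\sum c_\lambda P_\lambda=0$. Applying $\sigma$ gives a proportional one. So for two distinct indices $\lambda,\mu$ occurring in it, $c=c_\lambda/c_\mu$ satisfies $\sigma c/c=\lambda/\mu$. Expanding at $z=0$ gives $\lambda\equiv\mu$, which is false.

It remains to see that each $P_\lambda$ comes from $\cJ$. Multiplication of series induces a map $\cT\to\C((z))/\cN$ that commutes with $\sigma$. It sends $P_\lambda$ to the class of $H=\sum F_iG_i$. Hence $(1-\lambda\sigma/q)H$ lies in $\cN$, say with symbol $R$. Comparing coefficients shows that $H$ itself lies in $\cN$, with symbol $R(y)/(1-\lambda y/q)$. So $\sum F_i\cdot G_i-H\cdot1$ belongs to $\cJ$, and its image is $P_\lambda$.
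\end{proof}

\begin{proof}[Proof of Corollary \ref{corSkew}]
Here $\rho$ need not be weakly balanced. By Theorem~\ref{thmMain}, it suffices to show that a formula is skew exactly when $\sum F_i\cdot G_i=0$ in $\Sym^2\cM$. A skew formula clearly has this property.

Conversely, assume the property, and let $\varphi$ run over the $K$-linear functionals on $\cM$. The vectors $(\mathbf x,\mathbf y)$ with $x_i=\varphi(F_i)$ and $y_i=\varphi(G_i)$ form a subspace of $K^{2N}$ that is totally isotropic for $\sum x_iy_i$. By Witt's theorem it lies in a totally isotropic subspace $Y$ of dimension $N$. Put $Y_0=Y\cap\{\mathbf x=0\}$, and choose a set $S$ of indices such that $(y_i)_{i\in S}$ are coordinates on $Y_0$.

Suppose that $v\in Y$ has $y_i=0$ for $i\in S$ and $x_i=0$ for $i\notin S$. Orthogonality to $Y_0$ gives $x_i=0$ for $i\in S$ as well. So $v\in Y_0$, and hence $v=0$. Thus, after interchanging $x_i$ and $y_i$ for $i\in S$, the space $Y$ is the graph of a matrix $(m_{ij})$. This matrix is skew-symmetric because $Y$ is totally isotropic. Then $\varphi(G_i-\sum_jm_{ij}F_j)=0$ for all $\varphi$, so the formula is skew.
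\end{proof}

\section{Link to Jackson's product formula}
When the parameters are paired exactly, and not only modulo $q^\Z$, the exceptional formula can be written with shifts of a single series. Let $m\ge1$, $h=m+1$, $\lambda\not\equiv1$, $\mu=\lambda/q$ and $b_1=q$. Put
\begin{align*}
A(y)&=(1-\lambda y^2)\prod_{i=1}^m(1-a_iy)(1-\lambda y/a_i)
=y^h\sum_{j=1}^h\alpha_j(y^{-j}-\lambda^jy^j),\\
B(y)&=(1-\mu y^2)\prod_{i=1}^m(1-b_iy/q)(1-\lambda y/b_i)
=y^h\sum_{j=1}^h\beta_j(y^{-j}-\mu^jy^j).
\end{align*}
The expansions on the right exist because $y^{-h}A$ and $y^{-h}B$ change sign under $y\mapsto1/(\lambda y)$ and $y\mapsto1/(\mu y)$ respectively. Let $F$ be the ${}_{2m+2}\phi_{2m+1}$ series with $\rho(y)=A(y)/B(qy)$, assumed to be well defined.

\begin{proposition}
We have
\begin{equation}\label{clausen}
\sum_{0\le i<j\le h}\bigl(\beta_j\mu^i-q^{-h}z\,\alpha_j\lambda^i\bigr)F(q^iz)F(q^{i-j}z)=0 .
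\end{equation}
If the $4h$ zeros of $AB$ are distinct modulo $q^\Z$, this formula is not skew.
\end{proposition}

\begin{proof}
Since $B(1)=0$, we have $B(\sigma)F=zA(\sigma)F$. Let $S$ be the left side of \eqref{clausen}. The sums over $i$ in $S-\mu\sigma S$ telescope, and
\[
S-\mu\sigma S=F\,\sigma^{-h}\bigl(B(\sigma)F-zA(\sigma)F\bigr)=0 .
\]
As $\mu\not\equiv1$, it follows that $S=0$.

For the second assertion, it suffices to show that $2h$ consecutive shifts of $F$ are linearly independent over $K$. A dependence would give $\sum_{i=0}^d\tau^iP_i=0$ with polynomials $P_i$ of degree less than $2h$, where $P_d\neq0$ and so $d\ge1$. But $\tau^dP_d$ has a pole at one of the $2h$ zeros of $A(y/q^d)$, and the other terms are regular there.
\end{proof}

For $m=1$, $a_1=a$ and $\lambda=ab$ we obtain
\[
F(z)={}_4\phi_3\left[\begin{matrix}a,b,\sqrt{ab},-\sqrt{ab}\\ ab,\sqrt{abq},-\sqrt{abq}\end{matrix};q,z\right],
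\]
and \eqref{clausen}, with $z$ replaced by $q^2z$, reads
\begin{multline*}
(1-z)F(z)F(q^2z)+ab(q^{-1}-z)F(qz)F(q^3z)\\
=\bigl(1+ab/q-(a+b)z\bigr)F(qz)F(q^2z).
\end{multline*}
This case also follows from Jackson's formula $F(z)=f(z)f(qz)$ with $f(z)={}_2\phi_1(a,b;abq;q^2,z)$ (see \cite{Jackson,GR}), together with the $q^2$-difference equation of $f$. It has three terms, like the formula of \cite{GITZ}, but for generic $a,b$ it does not follow from linear relations.

\begin{remark}
The hypothesis of Theorem~\ref{thmAll} cannot be relaxed to $\Lambda=\emptyset$. Take $\rho(y)=(1-qy^3)/(1-q^3y^3)$. Then $\nu(u)\neq0$ only if $u^3\equiv1$, so $\Lambda=\emptyset$. By the $q$-binomial theorem the corresponding series is $F(z)=(qz;q^3)_\infty/(z;q^3)_\infty$. It is not rational, and yet $(1-z)F(z)F(qz)F(q^2z)=1$.
\end{remark}

\begin{remark}
We have not classified the relations of degree at least three in the weakly balanced case. Nor have we treated the series excluded by \eqref{hyp}, namely those with $r\ne s+1$ and with different numbers of zero parameters in the numerator and the denominator. Identities that hold only at a special value of $z$ are outside the scope of Theorem~\ref{thmMain}.
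\end{remark}

\end{document}
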